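\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sT}{{\mathcal{T}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Signed polynomials constant on a hyperplane]
{Signed polynomials constant on a hyperplane and monomial CR maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sharp degree bound $d\le (N-1)/(n-1)$ for polynomials with
$N$ terms that are constant on a hyperplane in dimension $n\ge3$ does not
require positive coefficients. It is enough that no tail of the homogeneous
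expansion vanishes on the hyperplane. This proves a conjecture of Lebl and
Peters. For $n=4$ and $n\ge6$ we determine all cases of equality. We also
obtain degree bounds for monomial CR maps of hyperquadrics, including the
sharp bound in source dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Put $s=x_1+\cdots+x_n$. We study how many terms a polynomial of degree $d$
must have if it equals $1$ on the hyperplane $s=1$. Let $N(p)$ be the number
of terms of $p$. If $p=p_0+\cdots+p_d$ is the expansion into homogeneous
parts, we call the sums $p_k+\cdots+p_d$, $1\le k\le d$, the \emph{tails}
of $p$.

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $p\in\mathbb C[x_1,\ldots,x_n]$ have degree $d\ge1$ and
equal $1$ on $s=1$. If no tail of $p$ vanishes identically on $s=1$, then
\begin{equation}\label{eq:main}
d\le\frac{N(p)-1}{n-1}.
\end{equation}
Equality is attained for every $n$ and $d$.
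\end{thm}

The polynomials $1+x_1^k(s-1)$ show that some hypothesis is needed. Ours
holds when the coefficients are nonnegative, and in that case
\eqref{eq:main} is the theorem of Lebl and Peters \cite{LP1,LP2}. The
corresponding bound for $n=2$ is $d\le2N(p)-3$, due to D'Angelo, Kos and
Riehl \cite{DKR}.

A polynomial vanishing on a hyperplane is \emph{indecomposable} if no proper
nonempty subsum of its terms vanishes there. Lebl and Peters conjectured, in
the introduction of \cite{LP1} and in the closing remark of \cite{LP2}, that
indecomposability can replace positivity. They proved this for $n=2$, and for
$n=3$ under an additional ``no overhang'' condition. In general they obtained
$d\le\frac43\frac{2N(p)-3}{2n-3}$; see \cite[Theorem 1.2]{LP1}. If $p-1$ is
indecomposable and $p(0)\ne1$ (which excludes the examples above), then no
tail vanishes on $s=1$. Thus Theorem~\ref{thm:main} proves the conjectured
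bound for every $n\ge3$, under a hypothesis on only $d$ subsums.

The problem also has a projective form \cite{LP1}, in which no term plays the
role of the constant. Put $S=X_0+\cdots+X_n$.

\begin{thm}\label{thm:proj}
Let $n\ge3$, and let $P\ne0$ be an indecomposable homogeneous multiple of $S$
of degree $d$ whose monomials have no common factor. Then
\[
\deg_{X_j}P\le\frac{N(P)-2}{n-1}\quad\text{for every $j$},
\qquad\text{and}\qquad d\le\frac{2N(P)}{n+1}-1 .
\]
\end{thm}

These questions come from CR geometry. The substitution $x_j=|z_j|^2$ turns
the squared norm of a proper monomial map $\mathbb B^n\to\mathbb B^N$ into a
polynomial with nonnegative coefficients that equals $1$ on $s=1$. D'Angelo
conjectured that the resulting degree bounds hold for all rational proper
maps. This was recently disproved by Grundmeier \cite{G} for $n=2,3$, and by
Chen, Gao, Yin and Yuan \cite{CGYY} for every $n\ge2$. So the bound does not
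extend from monomial to rational maps. Our results extend it in the other
direction proposed in \cite{LP1}, from spheres to the hyperquadrics
$\sum\pm|z_j|^2=0$.

For a monomial map $f$ of hyperquadrics, the substitution $X_j=\pm|z_j|^2$
turns $\sum\pm|f_k|^2$ into a multiple $P$ of $S$. The map is
\emph{monomial-indecomposable} if $P$ is indecomposable.

\begin{cor}
Let $n\ge3$, and let $f$ be a monomial-indecomposable monomial CR map from a
hyperquadric in $\mathbb{CP}^n$ to a hyperquadric in $\mathbb{CP}^N$. Suppose
its components are linearly independent and have no common factor. Then $f$
has degree at most $\frac{N-1}{n-1}$ in each variable, and
$\deg f\le\frac{2N+1-n}{n+1}$. In particular, the sharp bound
$\deg f\le\frac{N-1}{n-1}$ holds if $n=3$, or if some component is a power of
a single variable.
\end{cor}

We use the Newton diagrams of \cite{DKR}, and variants of the fillings and
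views of \cite{LP1,LP2}, but none of the degree bounds in those papers. For
$n=3$ we compare a local count of signs with the dimension of a space of
binary forms. (Commutative algebra was applied to such counts by Brooks and
Grundmeier \cite{BG}.) The case $n=4$ is the hardest. It combines a relative
version of this count with an argument in the spirit of Descartes' rule of
signs. Higher dimensions follow by restricting to a subspace and to its
orthogonal complement, an idea we take from Gao and Ng \cite{GN}.

\section{Whitney polynomials}

Start with $s$, and repeatedly replace one term $\mu$ of top degree by
$s\mu$. Each step raises the degree by $1$ and the number of terms by $n-1$.
The results are the \emph{sharp generalized Whitney polynomials} of
\cite{LP2}, and they give equality in \eqref{eq:main}. For $n\ge4$ they are
the only extremal polynomials with nonnegative coefficients \cite{LP2}. Except
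possibly in one dimension, allowing other coefficients adds nothing.

\begin{thm}\label{thm:eq}
Let $n=4$ or $n\ge6$, and let $p$ be as in Theorem~\ref{thm:main}. If equality
holds in \eqref{eq:main}, then $p$ is a sharp generalized Whitney polynomial.
\end{thm}

For $n=3$ there are extremal polynomials with coefficients of both signs in
every degree $d\ge2$, for instance
\[
(x_1+x_2)^d+1-(1-x_3)^d .
\]

\section{Newton diagrams}

Let $\Lambda_k$ be the set of integer vectors $\alpha$ with coordinate sum
$|\alpha|=k$, and let $e_i$ be the unit vectors. We identify $\alpha$ with the
Laurent monomial $x^\alpha$. For a set $K$ of such vectors put
\[
K^+=\{\beta+e_i:\beta\in K,\ i\text{ arbitrary}\},\qquad
K^-=\{\rho:\rho+e_i\in K\text{ for all }i\}.
\]

\begin{defn}
A \emph{diagram} is a finite nonempty set $K\subset\Lambda_{k-1}$ of
\emph{cells}, each carrying a sign. The points $\beta+e_i$ are the
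\emph{vertices} of the cell $\beta$. Connectedness refers to the relation of
sharing a vertex. The \emph{type} of a vertex $\alpha\in K^+$ is
$\{i:\alpha-e_i\in K\}$. A vertex is a \emph{node} if all its cells have the
same sign.
\end{defn}

The Newton diagram of a real homogeneous polynomial $q$ is its support, with
the signs of the coefficients. Every node is a monomial of the product of $q$
with the sum of the variables, and its coefficient there has the sign of its
cells.

A \emph{simplex} is a nonempty set $T=\{\alpha\in\Lambda_k:\alpha\ge a\}$,
where $a=a(T)$ is an integer vector. Its \emph{size} is $\sigma(T)=k-|a|$. The
\emph{hull} of a finite set is the smallest simplex containing it. If $T$ and
$T'$ meet, then $T\cap T'$ is a simplex and
\begin{equation}\label{eq:hull}
\sigma\bigl(\operatorname{hull}(T\cup T')\bigr)
=\sigma(T)+\sigma(T')-\sigma(T\cap T').
\end{equation}
To \emph{merge} a family of simplices is to replace two intersecting members
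by their hull until the members are disjoint.

In the rest of this section and in the next one there are four variables. Fix
a connected diagram $Y\subset\Lambda_{k-1}$ and a family $\sT$ of $h\ge0$
disjoint simplices in $\Lambda_k$, each meeting $Y^+$. A lattice point of
degree at most $k$ is \emph{inner} if it is $\ge a(T)$ for some $T\in\sT$, and
\emph{outer} otherwise. Let $\nu$ be the number of outer nodes of $Y$. Let
$T^*$ be the hull of $Y^+$ and the members of $\sT$, and put
\[
\gamma=\sigma(T^*)+1-\sum_{T\in\sT}\bigl(\sigma(T)+1\bigr).
\]
We will show that $\nu\ge2\gamma$, with a gain where $Y$ touches $\sT$. First
we enlarge $Y$.

\begin{lemma}\label{lem:fill}
There is a diagram $K$ containing $Y$ and all inner points of $\Lambda_{k-1}$
with the following properties.
\begin{enumerate}[(i)]
\item Every outer node of $K$ is a node of $Y$.
\item For every $\beta\in K$ and every ordering $(i,j,l,m)$ of the indices,
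there is a cell $\beta'$, inner or in $Y$, with $\beta'_i=\beta_i$,
$\beta'_l\le\beta_l$ and $\beta'_m\le\beta_m$.
\item If $v_+,v_0,v_-$ are the numbers of outer points of $K^+,K,K^-$, then
$v_+-2v_0+v_-\ge\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the missing inner cells to $Y$ with arbitrary signs. The resulting diagram
$K$ satisfies (i) and (ii). Put $s'=x_1+2x_2+3x_3+4x_4$. Suppose that $g$ is a
real Laurent polynomial such that $sg$ and $s'g$ are supported in $K$, but the
support $G$ of $g$ is not contained in $K^-$. For a generic real linear form
$s''$, the support of $s''g$ is $G^+$. Add the cells of $G^+\setminus K$ to
$K$, with their signs in $s''g$.

An old vertex that was not a node does not become one. A new vertex has only
new cells, and its coefficient in $s(s''g)=s''(sg)$ is zero, so it is not a
node. Hence (i) persists.

A new cell $\beta$ has coefficient zero in both $sg$ and $s'g$, so
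$\beta-e_i\in G$ for at least three indices $i$. Among the $\beta'\in G^+$
satisfying the three relations in (ii), take one with $\beta'_l+\beta'_m$
minimal. Then $\beta'-e_l\notin G$, as otherwise $\beta'-e_l+e_j$ would be a
better choice. Likewise $\beta'-e_m\notin G$. Thus $\beta'$ is an old cell,
and (ii) persists.

By (ii) all cells stay in a fixed finite set, so after finitely many steps no
such $g$ is left. Let $W$ be the span of the monomials in $K$, and $W_+$ the
span of those in $K^+\cup\bigcup\sT$. The kernel of the map
\[
W\oplus W\to W_+,\qquad (f,f')\mapsto sf+s'f',
\]
consists of pairs $(s'g,-sg)$, so its dimension is at most $\#K^-$. The
cokernel therefore has dimension at most $\dim W_+-2\,\#K+\#K^-$. The inner
points belonging to a simplex of size $\sigma$ contribute
$\binom{\sigma+3}3-2\binom{\sigma+2}3+\binom{\sigma+1}3=\sigma+1$ to this
expression. For (iii) it remains to see that the cokernel has dimension at
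least $\sigma(T^*)+1$.

Restrict to the plane $s=s'=0$, on which the $x_i$ are pairwise
nonproportional. There the monomials of a simplex $T$ span $x^{a(T)}$ times
the binary forms of degree $\sigma(T)$, a space of dimension $\sigma(T)+1$. If
$T$ and $T'$ meet, their spaces intersect in the space of $T\cap T'$. By
\eqref{eq:hull}, their sum is the space of the hull. The vertices of a cell
form a simplex and $Y$ is connected, so the restriction of $W_+$ contains the
space of $T^*$.
\end{proof}

\begin{defn}
Let $K$ be as in the lemma. For $T\in\sT$ let $F(T,i)$ be the set of outer
cells $\beta\in K$ with $\beta+e_i\in T$. These cells satisfy
$\beta_i=a_i(T)-1$. A \emph{flag} of $T$ is a triple $(\beta,i,j)$ with
$\beta\in F(T,i)$ and $j\ne i$. Its two \emph{neighbors} are $\beta+e_j-e_l$
and $\beta+e_j-e_m$, where $l,m$ are the remaining indices. The \emph{weight}
of the flag is $2$ if neither neighbor is in $K$, is $0$ if both are in
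$F(T,i)$, and is $\frac12$ otherwise. Let $\Omega$ be the total weight of all
flags.
\end{defn}

\begin{prop}\label{prop:count}
We have $6\nu\ge12\gamma+\Omega$. In particular $\nu\ge2\gamma$.
\end{prop}

\begin{proof}
For $\tau\in\Lambda_{k-3}$ let $\Gamma_\tau$ be the graph on $\{1,2,3,4\}$ in
which $lm$ is an edge if $\tau+e_l+e_m\in K$. Put
$\omega_j=\tau+\sum_{i\ne j}e_i$. The triangle omitting $j$ is called outer if
$\omega_j$ is outer. We call $\Gamma_\tau$ an \emph{outer star} if it consists
of exactly the three edges through some index $v$, and the three points
$\omega_j$, $j\ne v$, are outer. Let $t_\tau$ be $1$ if $\Gamma_\tau$ is an
outer star, and the number of its outer triangles otherwise.

In an outer star, two of the three cells have the same sign. Assign the star
to their common vertex, whose type does not contain $v$. The star is
determined by the two cells and $v$. Hence an outer vertex with $c$ cells
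receives a number $r$ of stars that is at most $4-c$ times the number of pairs
of its cells with equal signs. For $c=1,2,3,4$ the quantity $4-2c+\binom c3$
equals $2,0,-1,0$. It follows that
\[
4-2c+\binom c3+r\le
\begin{cases}2&\text{at a node},\\0&\text{at any other vertex}.\end{cases}
\]
We sum over the outer vertices. The sum of $\binom c3+r$ is $\sum t_\tau$. The
sum of $c$ is $4v_0-\Phi/3$, where $\Phi$ is the number of flags. By
Lemma~\ref{lem:fill}(i),
\begin{equation}\label{eq:sum}
6\nu\ge12v_+-24v_0+2\Phi+3\sum_\tau t_\tau .
\end{equation}

Place the flag $(\beta,i,j)$ at $\tau=\beta-e_l-e_m$. The flags of $T$ at
$\tau$ correspond to the edges $lm$ of $\Gamma_\tau$ for which, with the other
two indices suitably named, $\omega_j\in T$ and $\omega_i\notin T$. The
neighbors of the flag correspond to the pairs $jl$ and $jm$. Define the
\emph{credit} of a flag as $2$ minus its weight. Call $v$ a \emph{center} of
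$\Gamma_\tau$ if $\tau+e_v$ is an outer point of $K^-$. A center is joined to
the other three indices, and there are $4v_-$ centers in all. We claim that
\begin{equation}\label{eq:local}
3t_\tau+(\text{credit of the flags at }\tau)\ge
3\,(\text{number of centers of }\Gamma_\tau).
\end{equation}
Summing \eqref{eq:local} gives $3\sum t_\tau+2\Phi-\Omega\ge12v_-$. The
proposition then follows from \eqref{eq:sum} and Lemma~\ref{lem:fill}(iii).

To prove \eqref{eq:local}, note that a flag on an edge through a center has a
neighbor in $K$, so its credit is at least $\frac32$. If $v$ is a center, no
$T\in\sT$ contains all three points $\omega_j$, $j\ne v$. If $T$ contains one
or two of them, then it has two flags on edges through $v$, of total credit at
least $3$. There are three cases with a center.

Suppose there is exactly one center $v$. Either the last observation applies,
or the points $\omega_j$, $j\ne v$, are all outer. In the second case
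$\Gamma_\tau$ is an outer star or has an outer triangle.

Suppose there are two centers $l,m$ and $\Gamma_\tau$ is not complete. Then
only the edge $ij$ is missing. Each of $\omega_i,\omega_j$ contributes at
least $3$, through an outer triangle or through the flags of its simplex. If
both lie in the same $T$, then $\omega_l,\omega_m\notin T$ and $T$ has four
flags, so the total is still at least $6$.

Suppose $\Gamma_\tau$ is complete. Each outer $\omega_j$ contributes $3$. A
simplex containing $b$ of the four points $\omega_j$ has $b(4-b)$ flags. For
$b=1,2$ their credit is at least $3b$. For $b=3$ they have weight $0$ and
total credit $6$, and there are only three centers. For $b=4$ there are no
centers.
\end{proof}

\section{Views and rises}

\begin{defn}
A \emph{view} is one of the $24$ orderings $\pi=(i,j,l,m)$ of the indices. In
this view the \emph{position} of a lattice point $\alpha$ is $\alpha_i$, and
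its \emph{depth} is
\[
\Bigl(1+\frac{\operatorname{sgn}\pi}{\sqrt2}\Bigr)\alpha_l+2\alpha_m .
\]
A cell of a diagram is \emph{visible} if it has the least depth among the
cells in its position. Visible vertices are defined in the same way. We write
$\beta^t$ and $\alpha^t$ for the visible cell and vertex in position $t$, and
$\delta_t$ for the depth of $\beta^t$. If there is no cell in position $t$,
then $\delta_t=\infty$.
\end{defn}

Distinct points of the same degree and position have distinct depths. The
vertex $\alpha^t$ has depth $\min(\delta_{t-1},\delta_t)$. It equals
$\beta^{t-1}+e_i$ if $\delta_{t-1}\le\delta_t$, and $\beta^t+e_j$ if
$\delta_{t-1}\ge\delta_t$. Its type is $\{i\}$, $\{i,j\}$ or $\{j\}$ according
as $\delta_{t-1}$ is less than, equal to or greater than $\delta_t$.

The view \emph{opposite} to $(i,j,l,m)$ is $(i,m,l,j)$. The two depths of
$\alpha$ add up to $2(|\alpha|-\alpha_i)$. So a vertex that is visible in two
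opposite views is the only vertex in its position, and that position contains
no cell. For each $i$, a connected diagram has at most one such vertex,
because the positions of its cells form an interval.

We return to $Y$ and $\sT$. An \emph{entry} is a view together with a position
$t$ such that, for the diagram $Y$, the cell $\beta^{t-1}$ is outer and
$\alpha^t=\beta^{t-1}+e_i$ is inner. Let $E$ be the number of entries.

\begin{prop}\label{prop:entries}
If $h\ge1$, then
\[
12\Bigl(\sigma(T^*)+2-\sum_{T\in\sT}\bigl(\sigma(T)+2\bigr)\Bigr)\le6\nu-E .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:count} it suffices to show that
$E-\Omega\le12(h-1)$. Fix $i$. Let $E_T$ count the entries with first index
$i$ and vertex in $T$. The cell of such an entry lies in $F(T,i)$, so each view
has at most one, and $E_T\le6$. Let $D_T$ be $E_T$ minus the total weight of
the flags $(\beta,i,j)$ of $T$. We show that $\sum_TD_T\le3(h-1)$. If $F(T,i)$
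is empty then $D_T=0$, so in the estimates below we assume it is not.

For each $j\ne i$, a cell of $F(T,i)$ with largest $j$th coordinate gives a
flag $(\beta,i,j)$ of positive weight. Call $j$ \emph{bad} if some entry
counted by $E_T$, with second index $j$, has a cell $\beta$ for which
$(\beta,i,j)$ does not have weight $2$. Two views have second index $j$, so
$D_T$ is at most $\frac32$ times the number of bad indices. In particular
$D_T\le\frac92$.

Let $j$ be bad, with cell $\beta$. A neighbor of $(\beta,i,j)$ lies in $K$.
Lemma~\ref{lem:fill}(ii), applied to this neighbor, gives a cell in the
position of $\beta$ with smaller depth. As $\beta$ is visible in $Y$, that cell
is inner. As $\beta$ is outer, we obtain $T'\in\sT$ with
\[
a_j(T')>\beta_j,\qquad a_b(T')\le\beta_b\quad\text{for }b\ne j .
\]
In particular $a_i(T')<a_i(T)$. The same $T'$ cannot arise from a second bad
index $l$, with cell $\tilde\beta$. Indeed, we would have
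$\beta_j<\tilde\beta_j$ and $\tilde\beta_l<\beta_l$. If
$\tilde\beta_m\le\beta_m$, then $\beta$ would not be visible in its view, and
otherwise $\tilde\beta$ would not be visible in its view. Hence
\begin{equation}\label{eq:low}
D_T\le\tfrac32\,\#\{T'\in\sT:a_i(T')<a_i(T)\}.
\end{equation}

Next suppose that $F(T,i)$ has at least two cells. For each $l\ne i$, take its
cells $\beta$ and $\tilde\beta$ of least and greatest depth in a view
$(i,j,l,m)$. Then $\beta+e_l-e_m$ and $\tilde\beta+e_l-e_j$ are not in
$F(T,i)$, so $(\beta,i,l)$ and $(\tilde\beta,i,l)$ have positive weight. These
six flags give $D_T\le3$.

Consequently, if $D_T>3$, then $F(T,i)$ is a single cell $\beta$ and
$E_T\ge4$. The vertex $\beta+e_i$ is then visible in two opposite views, and
this happens for at most one $T$.

Order $\sT$ by $a_i(T)$. By \eqref{eq:low}, the first simplex has $D_T\le0$
and the second has $D_T\le\frac32$. The others have $D_T\le3$, except for at
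most one with $D_T\le\frac92$. The sum is at most $3(h-1)$.
\end{proof}

We now introduce a count of sign changes, which increases under multiplication
by $s$.

\begin{defn}
Fix a diagram $K$ and a view. The \emph{key} in position $t$ is
$\kappa_t=(\delta_t,(-1)^t\operatorname{sgn}\beta^t)$, or $\infty$ if
$\delta_t=\infty$. Write $\kappa\nearrow\kappa'$ if $\kappa$ has smaller depth
than $\kappa'$, or if they have the same finite depth and opposite signs. The
position $t$ is a \emph{rise} if $\kappa_{t-1}\nearrow\kappa_t$, and a
\emph{fall} if $\delta_{t-1}>\delta_t$. Let $U(K)$ be the total number of
rises in all views.
\end{defn}

At a rise or a fall, $\alpha^t$ is a node. At all other positions
$\kappa_{t-1}=\kappa_t$. Hence if $t<t'$ and $\kappa_t\nearrow\kappa_{t'}$,
there is a rise in $(t,t']$. In particular every view has a rise, and
$U(K)\ge24$.

\begin{lemma}\label{lem:top}
$U(K)$ is at most $6$ times the number of nodes of $K$. If equality holds,
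then every connected component of $K$ is a single cell.
\end{lemma}

\begin{proof}
A node of type $\{b,c\}$ occurs at a rise in at most $4$ views. A node of type
$\{b\}$ can do so only in the $6$ views with $i=b$, and in at most $3$ of them
unless it is the only vertex in its position. No other nodes occur. In the
case of equality, each component therefore has at most $4$ nodes. By
Proposition~\ref{prop:count} with $h=0$, the hull of its vertices has size~$1$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $q,q'$ be nonzero real homogeneous polynomials of degrees $k-1$ and $k$,
with diagrams $K,K'$, and put $f=sq-q'$. Let $O\subset K^+\setminus K'$, and
let $\nu$ be the number of nodes of $K$ in $O$. Let $E$ be the number of pairs
of a view and a position $t$ such that, for the diagram $K$,
\[
\beta^{t-1}+e_j\in O\qquad\text{and}\qquad\alpha^t=\beta^{t-1}+e_i\notin O .
\]
Then $12N(f)\ge6\nu-E+24+U(K)-U(K')$.
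\end{lemma}

\begin{proof}
Fix a view. Rises and falls refer to $K$ unless stated otherwise. At a rise or
fall $t$, let $\lambda_t$ be the key formed by the depth of $\alpha^t$ and
$(-1)^t$ times its sign in $sq$. For a rise $t$, let $t^-$ be the last rise or
fall before $t$. The keys of $K$ have a constant value $(\delta,\varepsilon)$
on $[t^-,t-1]$. Then $\lambda_t=(\delta,-\varepsilon)$, while $\lambda_{t^-}$
is $(\delta,\varepsilon)$ or has smaller depth. So
$\lambda_{t^-}\nearrow\lambda_t$.

A \emph{stretch} is a maximal interval $[t_0,t_1]$ of constant finite depth
that begins with a fall. Its vertices are those $\alpha^t$,
$t_0\le t\le t_1+1$, that have this depth. The stretch is \emph{free} if all
its vertices lie in $O$. A rise $t$ is \emph{free} if $t-1$ lies in a free
stretch.

We will charge one unit to a term of $f$ for each rise that we fail to find in
$K'$. For a free rise $t$ we charge the node $\alpha^t$, which lies in $O$.
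For every other rise we form the \emph{test interval} $(t^-,t]$. If there is a
rise that is not free, we also form the test interval $(t^*,\infty)$, where
$t^*$ is the last such rise. The test intervals are disjoint. Comparing the
keys of $K'$ at the two ends with the keys $\lambda$, we see that $K'$ has a
rise in a test interval unless one of the following happens.
\begin{enumerate}[(a)]
\item The node at the left end is not in $K'$.
\item The nodes at the two ends have the same depth, and one of them has
opposite signs in $sq$ and $q'$.
\item At the right end, the visible cell of $K'$ has smaller depth than the
node.
\end{enumerate}
Only (a) is possible for $(t^*,\infty)$. If $K'$ has no rise in the interval,
we charge one point responsible: the node in (a) or (b), or the cell in (c),
which is not in $K^+$. Every charged point is a monomial of $f$.

In this view, the number of rises of $K'$ plus the number of charges exceeds
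the number of rises of $K$. This is also true when all rises are free, because
$K'$ has a rise. Summing over the views, the total charge is at least
$24+U(K)-U(K')$. We now bound the total charge on a point $\alpha$.

If $\alpha\notin K^+$, it is charged only in case (c). This happens at most
once in a view and not in two opposite views, so the charge is at most $12$.

A node is charged in a given view at most once as a left end, and at most once
as a right end or a free rise. If it has type $\{b,c\}$, only $4$ views are
involved, so its charge is at most $8$. If it also lies in $O$, then it is not
charged under (b). Moreover, if its position is a free rise, that position lies
in a free stretch and is not a left end. So its charge is at most $4$.

Suppose $\alpha$ has type $\{b\}$, and consider the $6$ views with $i=b$. If
its position $t$ contains a cell of $K$, then $\alpha$ is visible in at most
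$3$ of them. Otherwise $t$ can be a left end only of $(t^*,\infty)$. In that
case $t$ is not free, and $\alpha$ cannot be charged under both (a) and (b).
Either way, these views charge $\alpha$ at most $6$ units.

In each of the $6$ views with $j=b$, the node $\alpha$ is charged at most once,
as the first vertex of a stretch that is not free. If $\alpha\in O$, the first
vertex of that stretch outside $O$ gives a pair counted by $E$. Different
stretches give different pairs.

Thus every term of $f$ is charged at most $12$ units. Apart from at most $E$
units in all, each of the $\nu$ nodes in $O$ is charged at most $6$. These
nodes are terms of $f$, so the total charge is at most $12N(f)-6\nu+E$.
\end{proof}

\section{Proof of the main result}

We prove the following more precise statement.

\begin{thm}\label{thm:width}
Let $n\ge3$, and suppose that $q\in\mathbb C[x_1,\ldots,x_n]$ has terms in
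exactly $w\ge1$ different degrees. Then
\[
N\bigl((s-1)q\bigr)\ge(n-1)w+2 .
\]
If equality holds and $n=4$ or $n\ge6$, then $q$ has only one term of top
degree.
\end{thm}

\begin{proof}
For generic $c\in\mathbb C$, taking real parts of the coefficients of $cq$
changes neither the support of $q$ nor that of $(s-1)q$. So we assume $q$ is
real. A gap in the degrees of $q$ splits $(s-1)q$ into two multiples of $s-1$
with no common monomial, and their bounds add up to a strict inequality. So we
assume the $w$ degrees are consecutive.

Homogenizing with the variable $-X_0$ turns $(s-1)q$ into $P=SQ$, where $X_0$
occurs in $Q$ with the exponents $0,\ldots,w-1$. The top degree part of $q$ is
$Q|_{X_0=0}$. We use both forms.

\medskip\noindent\emph{The case $n=3$.}
Apply Proposition~\ref{prop:count} with $h=0$ to each component of the diagram
of $Q$. If $X_0$ has $w'$ different exponents on a component, then the hull of
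its vertices has size at least $w'$, so it has at least $2w'+2$ nodes. Summing
gives $N(P)\ge2w+2$.

\medskip\noindent\emph{The case $n=4$.}
Let $q_0,\ldots,q_{w-1}$ be the nonzero homogeneous parts of $q$ in order of
increasing degree, with diagrams $K_0,\ldots,K_{w-1}$. The homogeneous parts
of $(s-1)q$ are $f_k=sq_{k-1}-q_k$, $0\le k\le w$, where $q_{-1}=q_w=0$.

Starting from $\sT_w=\emptyset$, we construct families $\sT_k$ of disjoint
simplices covering $K_k$, for $k=w-1,\ldots,0$. We measure a family by
$M(\sT)=\sum_{T\in\sT}(\sigma(T)+2)$. Merging does not increase $M$.

To construct $\sT_{k-1}$, begin with the family $\sT_k$. Suppose an untreated
component $Y$ of $K_{k-1}$ has a vertex in a member of the current family.
Apply Proposition~\ref{prop:entries} to $Y$ and the members meeting $Y^+$,
replace those members by $T^*$, and merge. This increases $12M$ by at most
$6\nu-E$. Repeat as long as possible. To each remaining component apply
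Proposition~\ref{prop:count} with $h=0$, so that $E=0$. The hull $T^*$ of its
vertices satisfies $12(\sigma(T^*)+1)\le6\nu$.

Now replace each of these hulls, and each member of the current family, by the
simplex one degree lower with the same vector $a(T)$. Discard empty sets and
merge. The result $\sT_{k-1}$ covers $K_{k-1}$. Let $\nu_k$ and $E_k$ be the
sums of the numbers $\nu$ and $E$ used in this step. All sizes were lowered by
one, and $\sT_k$ is nonempty for $k<w$. Therefore
\[
12M(\sT_{k-1})\le12M(\sT_k)+6\nu_k-E_k-12\qquad(k<w),
\]
while $12M(\sT_{w-1})\le6\nu_w$ and $E_w=0$. Since $M(\sT_0)\ge2$,
\begin{equation}\label{eq:growth}
\sum_{k=1}^w(6\nu_k-E_k)\ge12(w+1).
\end{equation}

For $1\le k<w$, let $O$ be the set of vertices of $K_{k-1}$ that were outer
when their component was treated. It is disjoint from $K_k$ and contains
$\nu_k$ nodes. A cell or vertex that is visible in $K_{k-1}$ is visible in its
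component. So each pair counted in Lemma~\ref{lem:step} is an entry of a
component, and
\[
12N(f_k)\ge6\nu_k-E_k+24+U(K_{k-1})-U(K_k).
\]
The number $\nu_w$ counts all nodes of $K_{w-1}$, so Lemma~\ref{lem:top} gives
\[
12N(f_w)\ge12\nu_w\ge6\nu_w+U(K_{w-1}).
\]
We add these inequalities and use \eqref{eq:growth} and $U(K_0)\ge24$:
\[
12\sum_{k=1}^wN(f_k)\ge12(w+1)+24(w-1)+24=12(3w+1).
\]
Together with $N(f_0)\ge1$, this is the desired bound $3w+2$.

If equality holds, then Lemma~\ref{lem:top} shows that $K_{w-1}$ consists of
isolated cells. Deleting one of them from $q$ removes four terms of $(s-1)q$
and creates at most one. If there were a second cell, $w$ would be unchanged,
contradicting the bound. Thus $q_{w-1}$ is a single term.

\medskip\noindent\emph{The case $n\ge5$.}
We use induction on $n$. For a linear subspace $L\subset\R^{n+1}$ let $r(L)$ be
the dimension of the span of the restrictions to $L$ of the monomials of $P$.
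Let $r_m$ be the maximum of $r(L)$ over $\dim L=m$. It is attained on a
nonempty Zariski open set of subspaces.

Write $P=\sum P_\alpha X^\alpha$. If $y\in L$ and $z\in L^\perp$, then $S$
vanishes at $(y_0z_0,\ldots,y_nz_n)$, so $\sum P_\alpha y^\alpha z^\alpha=0$.
The vectors $(y^\alpha)$ and the vectors $(P_\alpha z^\alpha)$, indexed by the
monomials of $P$, thus span orthogonal subspaces of $\R^{N(P)}$. Their
dimensions are $r(L)$ and $r(L^\perp)$. Taking $L$ generic, we get
\begin{equation}\label{eq:orth}
N(P)\ge r_m+r_{n+1-m}.
\end{equation}
We claim that
\begin{equation}\label{eq:rank}
r_m\ge(m-1)w+1\qquad(3\le m<n).
\end{equation}
With $m=3$ in \eqref{eq:orth}, this yields
$N(P)\ge(2w+1)+((n-3)w+1)=(n-1)w+2$.

To prove \eqref{eq:rank}, substitute $c_jX_m$ for $X_j$, $m\le j\le n$, where
the real numbers $c_j$ are generic with sum $1$. We obtain
$\bar P=\bar S\bar Q$ in the variables $X_0,\ldots,X_m$. Every exponent vector
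of $(X_0,\ldots,X_{m-1})$ that occurs in $Q$ also occurs in $\bar Q$. Regard
the monomials of $\bar P$ as functions on the $m$-dimensional space
$\bar S=0$. Their rank is at most $r_m$.

A finite set of nonzero vectors splits into classes with independent spans,
such that any two vectors in a class lie in a minimal dependent subset of that
class \cite[Chapter 4]{Ox}. The part of $\bar P$ belonging to a class $C$
vanishes on $\bar S=0$, so it has the form $\bar SQ_C$. Let $w_C$ be the
difference between the largest and the smallest exponent of $X_0$ in $C$. Then
$X_0$ has at most $w_C$ exponents in $Q_C$. Since $\bar Q=\sum Q_C$, we have
$\sum w_C\ge w$.

Choose a minimal dependent subset of $C$ in which both extreme exponents
occur, and let $\bar SQ'_C$ be its linear relation. By minimality the
exponents of $X_0$ in $Q'_C$ have no gap, so there are $w_C$ of them. By the
theorem in dimension $m$, this subset has at least $(m-1)w_C+2$ elements, and
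hence rank at least $(m-1)w_C+1$. Summing over the classes proves
\eqref{eq:rank}.

Finally, suppose that $n\ge6$ and equality holds. By \eqref{eq:orth} with $m=4$
and \eqref{eq:rank}, we have $r_4=3w+1$. So in the argument above, for $m=4$,
there is a single class $C$, and $w_C=w$. The chosen subset has $3w+2$
elements and spans $C$. By the case $n=4$, the polynomial $Q'_C|_{X_0=0}$ is a
multiple of one monomial $X^\beta$.

On the space $X_0=\bar S=0$, every monomial of $\bar P|_{X_0=0}$ is therefore
$X^\beta$ times a linear form. The variables $X_1,\ldots,X_4$ are pairwise
nonproportional there, so each of these monomials is divisible by $X^\beta$.
It follows that $\bar Q|_{X_0=0}$ is a constant multiple of $X^\beta$. Hence
all monomials of $Q|_{X_0=0}$ have the same exponent of $X_1$. By symmetry the
same holds for $X_2,\ldots,X_n$, so $Q|_{X_0=0}$ is a single term.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:eq}]
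Write $p-1=(s-1)q$, and let $q_k$ be the part of $q$ of degree $k$. On $s=1$
the tail $p_{k+1}+\cdots+p_d$ equals $q_k$. The hypothesis thus says exactly
that $q_0,\ldots,q_{d-1}$ are nonzero. By Theorem~\ref{thm:width},
\[
N(p)\ge N(p-1)-1\ge(n-1)d+1 .
\]

Suppose that equality holds and $n=4$ or $n\ge6$. Then $p(0)=0$, and $q_{d-1}$
is a single term $\mu$. If $d=1$, then $p=s$. Otherwise $\tilde p=p+\mu-s\mu$
has degree $d-1$, satisfies the hypothesis, and has at most $N(p)-n+1$ terms.
By \eqref{eq:main} it has exactly this many. So the monomial of $\mu$ does not
occur in $p$, and $\mu$ is a top degree term of $\tilde p$. By induction on
$d$, the polynomial $\tilde p$ is a sharp generalized Whitney polynomial, and
hence so is $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Write $P=SQ$. The support $K$ of $Q$ is connected because $P$ is
indecomposable. So $X_j$ occurs in $Q$ with all the exponents
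$0,\ldots,\deg_{X_j}P-1$, and the first bound follows from
Theorem~\ref{thm:width}.

For the second bound we may again assume that $Q$ is real. Fix a set $J$ of
four indices. Fixing the exponents outside $J$ cuts $K$ into slices, each a
diagram in four variables. Treat the components of the slices in order of
increasing degree in the variables outside $J$. We maintain a family of
disjoint simplices in $\Lambda_d\subset\Z^{n+1}$ that covers all vertices of
the cells already treated.

For the next component $Y$, apply Proposition~\ref{prop:count} inside its
slice, to those traces of the family on the slice that meet $Y^+$. An outer
node of $Y$ is a vertex of no earlier cell. It is therefore a node of $K$ with
type contained in $J$. The hull of $T^*$ in $\Lambda_d$ has size $\sigma(T^*)$
and contains all vertices of the cells of $Y$. Add it to the family and merge.
By \eqref{eq:hull}, the sum of $\sigma(T)+1$ over the family increases by at
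most $\gamma\le\nu/2$.

Since $K$ is connected, at the end one simplex contains $K^+$. Its size is at
least $d$, because the monomials of $P$ have no common factor. Thus at least
$2(d+1)$ nodes of $K$ have type contained in $J$. A nonempty type is contained
in at most a fraction $\frac4{n+1}$ of the sets $J$. Averaging over $J$ gives
$\frac4{n+1}N(P)\ge2(d+1)$.
\end{proof}

\begin{remark}
Two questions remain open. We have not classified the cases of equality for
$n=5$, where \eqref{eq:orth} leads back only to dimension three. Also, in
Theorem~\ref{thm:proj} the expected bound on the total degree is
$d\le\frac{N(P)-2}{n-1}$. We have proved it when $n=3$ and when $P$ contains a
power of a single variable. In the other cases our bound is within a factor of
two of the expected one.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BG}
J.~Brooks and D.~Grundmeier, \emph{Sum of squares conjecture: the monomial
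case in $\mathbb C^3$}, Math. Z. \textbf{299} (2021), 919--940.

\bibitem{CGYY}
J.~Chen, Y.~Gao, W.~Yin and P.~Yuan, \emph{Degree estimates for rational
proper maps between balls}, arXiv:2612.43394.

\bibitem{DKR}
J.~P. D'Angelo, \v S.~Kos and E.~Riehl, \emph{A sharp bound for the degree of
proper monomial mappings between balls}, J. Geom. Anal. \textbf{13} (2003),
581--593.

\bibitem{GN}
Y.~Gao and S.-C. Ng, \emph{Local orthogonal maps and rigidity of holomorphic
mappings between real hyperquadrics}, arXiv:2110.04046.

\bibitem{G}
D.~Grundmeier, \emph{A note on degree estimates for proper holomorphic maps
between balls}, arXiv:2612.27049.

\bibitem{LP1}
J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps
of hyperquadrics}, Mosc. Math. J. \textbf{11} (2011), 285--315.

\bibitem{LP2}
J.~Lebl and H.~Peters, \emph{Polynomials constant on a hyperplane and CR maps
of spheres}, Illinois J. Math. \textbf{56} (2012), 155--175.

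\bibitem{Ox}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\end{thebibliography}

\end{document}
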